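\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
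\DeclareMathOperator{\cof}{cof}

\title[The anisotropic inverse problem of incompressible elasticity]{Uniqueness and gauge breaking for the anisotropic inverse problem of incompressible nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional incompressible hyperelastic body whose density, stored energy function and body force are smooth and unknown. No material symmetry is assumed, and nothing is assumed about the geometry of rays. We prove that the displacement-to-traction map, known for small displacements and for an arbitrarily short time, determines the density, the body force and the Taylor series of the stored energy at the equilibrium, up to a relabeling of the particles. In particular, it determines all fifteen elastic moduli and the deviatoric prestress as functions of position.

The relabeling gauge is broken if the energy is analytic in the deformation gradient and the reference configuration is the natural state. In that case the energy, the density, the body force and the hidden equilibrium deformation are unique.

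\medskip
\noindent{\bf Keywords.} Inverse problems, anisotropic elasticity, incompressible materials, residual stress, inverse source problems, gauge invariance, higher order linearization.

\noindent{\bf Mathematics Subject Classification (2020)}: 35R30, 74B20, 74E10, 74J25
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded connected open set with smooth boundary, and let $T>0$. The motion $y(t,x)\in\R^3$ of an incompressible hyperelastic body is governed by
\begin{equation}\label{main}
\begin{cases}
\rho\,\p_t^2y-\dv \mathsf S=b,\qquad \det\nabla y=1 &\text{in }[0,T]\times\Om,\\
\mathsf S=\p_FW(x,\nabla y)-p\cof\nabla y &\text{in }[0,T]\times\Om,\\
y=x+f &\text{on }[0,T]\times\p\Om.
\end{cases}
\end{equation}
Here $p$ is the pressure and $\cof F=(\det F)F^{-T}$. The density $\rho(x)>0$ and the body force $b(x)$ are smooth on $\Ob$. The stored energy $W$ is smooth on $\Ob\times SL(3)$ and frame indifferent:
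\begin{equation}\label{frame}
W(x,RF)=W(x,F),\qquad R\in SO(3).
\end{equation}
We extend it to $\det F>0$ as a function homogeneous of degree zero. Any other extension would only redefine $p$.

The motion starts from an equilibrium. By this we mean a smooth time-independent solution $(y^0,p^0)$ of \eqref{main} with $f=0$, where $y^0$ is a diffeomorphism of $\Ob$. We assume that shear waves have positive speed there:
\begin{equation}\label{ell}
\p_F^2W(x,\nabla y^0)[\theta\otimes k,\theta\otimes k]>0\quad\text{if }x\in\Ob,\ \ \theta,k\neq0,\ \ \theta\cdot(\nabla y^0)^{-T}k=0.
\end{equation}
We call $(\rho,W,b,y^0)$ with these properties a \emph{body}. The interior values of $y^0$ are among the unknowns.

Let $\cC$ denote the smooth functions on $[0,T]\times\Ob$, or on $[0,T]\times\p\Om$, that vanish to infinite order at $t=0$. A displacement $f\in\cC$ is \emph{admissible} if $x+f(t,\cdot)$ encloses the volume $|\Om|$ for each $t$. By Theorem \ref{thm:wp}, for small admissible $f$ the problem \eqref{main} has a unique small solution with $(y-y^0,p-p^0)\in\cC$, up to adding a function of $t$ to $p$. The \emph{Dirichlet-to-Neumann map} (DN map) is
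\[
\Lambda: f\mapsto \mathsf S\nu|_{[0,T]\times\p\Om},
\]
where $\nu$ is the outward unit normal. For two bodies, $\Lambda_1(f)=\Lambda_2(f)$ means that the tractions agree for some choice of the free functions of $t$ in the pressures.

\begin{itemize}
\item \textbf{Anisotropic inverse problem:} Does $\Lambda$ determine the density, the elastic law and the body force when no material symmetry is known?
\end{itemize}

\begin{rmk}\label{rmk:linear}
In the linear theory the answer for the body force is negative. Consider
\[
\rho\,\p_t^2u-\dv(\mathbf C\nabla u)+\nabla p=b,\qquad \dv u=0.
\]
Take a vector field $\psi$ and a function $\chi$ in $C_c^\infty(\Om)$, with $\dv\psi=0$. Replacing $(u,p,b)$ by $(u+\psi,\,p+\chi,\,b-\dv(\mathbf C\nabla\psi)+\nabla\chi)$ changes no boundary data. Whether those data determine a general smooth tensor $\mathbf C$ is not known.
\end{rmk}

The nonlinear problem also has a gauge. Let $\Phi$ be a volume preserving diffeomorphism of $\Ob$ that fixes $\p\Om$ pointwise. Suppose that two bodies are related by $y_1^0=y_2^0\circ\Phi$ and
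\begin{equation}\label{gauge}
\begin{cases}
\rho_1=\rho_2\circ\Phi,\qquad b_1=b_2\circ\Phi,\\
W_1(x,F)=W_2\big(\Phi(x),F\,\nabla\Phi(x)^{-1}\big)+c(x).
\end{cases}
\end{equation}
If $(y,p)$ is a motion of the second body, then $(y\circ\Phi,p\circ\Phi)$ is a motion of the first, with stress $(\mathsf S\circ\Phi)\cof\nabla\Phi$. Since $(\cof\nabla\Phi)\nu=\nu$ on $\p\Om$, the DN maps agree. This gauge merely relabels the particles.

\smallskip
\noindent$\bullet$ \textbf{Earlier works.}
Most uniqueness results in elasticity concern isotropic media. For the dynamic linear problem, the wave speeds were recovered in \cite{Rac00} in the absence of caustics, and in \cite{SUV18} under a convex foliation condition. The static problem was solved for almost constant shear modulus in \cite{ER02,NU03}, and a solution for all smooth Lam\'e parameters is given in the recent preprint \cite{OAI1}. The static incompressible isotropic system is the Stokes system, which was treated in \cite{HLW07}.

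For anisotropic media, the known interior results require special structure. They cover piecewise homogeneous media \cite{CNO20}, piecewise analytic media with symmetries \cite{HNZ19}, and some parameters of transversely isotropic media \cite{HUV20}. Coordinate changes as an obstruction were studied in \cite{MR06}, and residual stress in an isotropic background in \cite{HU03,Rac03}. The preprint \cite{OAI2} on the smooth anisotropic Calder\'on problem concerns a scalar equation and does not apply to these systems.

Nonlinear interactions were introduced as a tool for inverse problems in \cite{KLU18}, and for elliptic equations in \cite{FO20,LLLS21}. They were applied to elastic waves in \cite{HUW20,UZ21,UZ24}, which are the results closest to ours. In those papers the medium is compressible, isotropic and unloaded, and there are geometric assumptions on the rays.

Our starting point is an idea of Liimatainen and Lin \cite{LL22}. For the equation $\Delta u+a(x,u)=F$ they linearize repeatedly at an unknown solution, and recover the Taylor coefficients of $a$ along that solution. The gauge is the difference of the two unknown solutions. Structural information on $a$ can force this difference to vanish, and then the source is determined. The idea has since been applied to other scalar equations; see for example \cite{LN25,LJ26,LLW26}.

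\smallskip
We follow the same scheme for the system \eqref{main}. To our knowledge, the next theorem is the first interior uniqueness result from boundary data for smooth elastic laws without material symmetry.

\begin{thm}\label{thm:main}
Let $(\rho_j,W_j,b_j,y_j^0)$, $j=1,2$, be two bodies and let $T>0$. Suppose that
\[
\Lambda_1(f)=\Lambda_2(f)\quad\text{for all admissible $f$ in a $C^\infty$ neighborhood of }0.
\]
Put $\Phi=(y_2^0)^{-1}\circ y_1^0$. Then $\rho_1=\rho_2\circ\Phi$ and $b_1=b_2\circ\Phi$. Moreover, for each $x\in\Ob$, all derivatives of positive order of
\[
SL(3)\ni F\mapsto W_1(x,F)-W_2\big(\Phi(x),F\,\nabla\Phi(x)^{-1}\big)
\]
vanish at $F=\nabla y_1^0(x)$.
\end{thm}

One can always label the particles by their equilibrium positions, so that $y^0(x)=x$. By \eqref{frame}, the energy on $SL(3)$ is a smooth function of the symmetric traceless matrix $E=\frac12\log(F^TF)$. Write
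\begin{equation}\label{taylor}
W(x,F)=W(x,I)+\sigma(x):E+\tfrac12\mathbf C(x)[E,E]+\cdots.
\end{equation}
The symmetric traceless matrix $\sigma$ is the deviatoric prestress. The tensor $\mathbf C$ consists of the fifteen elastic moduli.

\begin{cor}[Moduli and prestress]\label{cor:moduli}
In Theorem \ref{thm:main}, suppose that $y_1^0(x)=y_2^0(x)=x$. Then
\[
\rho_1=\rho_2,\qquad b_1=b_2,\qquad \sigma_1=\sigma_2,\qquad \mathbf C_1=\mathbf C_2\qquad\text{in }\Om,
\]
and all higher order coefficients in \eqref{taylor} agree. The equilibrium stresses differ by a constant multiple of $I$.
\end{cor}

It is also customary to label the particles by their positions in an unstressed state. Then $y^0$ is the hidden deformation caused by the force $b$. In contrast with Remark \ref{rmk:linear}, both can be recovered, even though the material is unknown.

\begin{cor}[Gauge breaking]\label{cor:break}
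In Theorem \ref{thm:main}, suppose that each $W_j(x,\cdot)$ is real analytic and nonnegative on $SL(3)$, and that it vanishes exactly on $SO(3)$. Then
\[
\rho_1=\rho_2,\qquad W_1=W_2,\qquad b_1=b_2,\qquad y_1^0=y_2^0.
\]
\end{cor}

No analyticity in $x$ is needed. Our proof does use incompressibility, nonlinearity and data on the whole boundary. The compressible problem and the linear problem remain open.

\smallskip
In \cite{LL22} the first linearization is handled by known linear theory. Here no such theory is available, and we replace it by a scaling argument. If the boundary is moved within a time of order $\eps$, then inertia dominates and the body moves like an ideal fluid. The elastic forces and the body force are a correction of relative size $\eps^2$.

The first linearization of the fluid motion contains only potential flows, and these are too few. In the second linearization, two potential flows leave behind a permanent displacement. We show that these displacements supply all the missing directions. Thus the interior can be deformed from the boundary in a way that depends only on $\rho$, and the potential energy of the deformation can be read from the traction.

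Several ingredients are borrowed. Fast controls that reduce a system to the Euler equations were used by Coron \cite{Cor96}. The permanent displacement is the Stokes drift \cite{Sto47}. The boundary corrector in Lemma \ref{lem:linear} is Kato's \cite{Kat84}. The weighted expansion in Proposition \ref{prop:energy} is the nilpotent approximation of sub-Riemannian geometry \cite{Bel96}. Separating prestress from elastic moduli by exchanging polarization and direction is a device from acoustoelasticity \cite{ML87}.

Section \ref{sec:prelim} sets up the linearizations and proves an estimate that is uniform in $\eps$. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and its corollaries in Section \ref{sec:cases}. The proof of well-posedness is in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

We write $(\nabla y)_{ij}=\p_jy_i$, and $\dv$ acts on the rows of a matrix. We use Piola's identity $\dv\cof\nabla y=0$, and the fact that $(\cof\nabla y)\nu$ depends only on $y|_{\p\Om}$.

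By \eqref{gauge} we may assume that $y^0(x)=x$. We then replace $W$ by $W-p^0(x)(\det F-1)$ and $p$ by $p-p^0$. This preserves $\mathsf S$, the restriction of $W$ to $SL(3)$, and the conditions \eqref{frame} and \eqref{ell}. Thus, except in Section \ref{sec:cases}, we assume
\begin{equation}\label{normal}
y^0(x)=x,\qquad p^0=0.
\end{equation}
Put
\[
\mathcal G(y)=\dv\p_FW(x,\nabla y)+b,\quad \A^0=\p_F^2W(x,I),\quad \cL=\dv(\A^0\nabla\,\cdot\,),\quad \gamma=\frac1\rho.
\]
Then $\mathcal G$ vanishes at the identity map, and its derivative there is $\cL$.

By \eqref{ell} and compactness, $\A^0[\theta\otimes k,\theta\otimes k]+K(\theta\cdot k)^2\geq c|\theta|^2|k|^2$ for large $K$. G\aa rding's inequality therefore gives
\begin{equation}\label{garding}
\int_\Om\A^0[\nabla\xi,\nabla\xi]\,dx\geq c\norm{\xi}_{H^1}^2-C\norm{\xi}_{L^2}^2\qquad\text{if }\xi\in H^1_0(\Om),\ \dv\xi=0.
\end{equation}
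The half-space problems with frozen coefficients are coercive for the same reason, so the complementing condition holds. For smooth $\pi$ and smooth $\xi$ as in \eqref{garding}, the estimates of \cite{ADN64} read
\begin{equation}\label{stokes}
\norm{\xi}_{H^{m+2}}+\norm{\nabla\pi}_{H^m}\leq C_m\big(\norm{-\cL\xi+\nabla\pi}_{H^m}+\norm{\xi}_{L^2}\big),\qquad m\geq0.
\end{equation}

\subsection{Well-posedness and higher order linearization}

\begin{thm}[Well-posedness]\label{thm:wp}
There is a smooth map $f\mapsto(y-x,p)\in\cC$, defined on a neighborhood of $0$ in $\cC$ and vanishing at $0$, with the following property. For admissible $f$, the pair $(y,p)$ solves \eqref{main}. It is the only solution with $\int_\Om p\,dx=0$ and with $(y-x,p)$ in a fixed neighborhood of $0$ in $\cC$.
\end{thm}

We collect all linearizations in one object. A \emph{series} is a formal power series in a parameter $\eta$ whose coefficients are smooth functions. Nonlinear functions of series are defined by Taylor's formula. Every identity or estimate for series is meant coefficient by coefficient, so convergence plays no role.

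Let $\Psi=x+\sum_{n\geq1}\eta^n\Psi_n$ be a series with $\Psi_n\in\cC$ and $\det\nabla\Psi=1$. Let $\Psi^N$ be its truncation at order $N$, and put
\[
f_\eta=\Big(\frac1{|\Om|}\int_\Om\det\nabla\Psi^N\,dx\Big)^{-1/3}\Psi^N-x\quad\text{on }\p\Om.
\]
For small $\eta$ this displacement is admissible, and $x+f_\eta=\Psi^N+O(\eta^{N+1})$. Differentiate the corresponding solution up to $N$ times at $\eta=0$. The derivatives solve linear problems that determine them recursively (Lemma \ref{lem:tame}), so they do not depend on $N$. We obtain a series $(y,p)$ that solves the equations in \eqref{main} with $y=\Psi$ on $\p\Om$.

If $\Lambda_1=\Lambda_2$ near $0$, the stresses of the two series satisfy
\begin{equation}\label{data}
\mathsf S_1\nu-\mathsf S_2\nu=c(t,\eta)\,(\cof\nabla\Psi)\nu\quad\text{on }[0,T]\times\p\Om.
\end{equation}
Here $c$ is a scalar series, and $c(t,0)$ is a constant that depends only on the two bodies.

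\subsection{A uniform estimate}

Solving a Neumann problem and a Dirichlet problem for $\dv\gamma\nabla$ gives the decomposition
\[
C^\infty(\Ob;\R^3)=\cH\oplus\cX\oplus\cD,
\]
with continuous projections, where
\begin{gather*}
\cH=\{\gamma\nabla\phi:\dv(\gamma\nabla\phi)=0\},\qquad \cD=\{\gamma\nabla\phi:\phi|_{\p\Om}=0\},\\
\cX=\{X:\dv X=0,\ X\cdot\nu|_{\p\Om}=0\}.
\end{gather*}
Let $\PP$ be the projection onto $\cX$. Then $\PP u=0$ if and only if $\rho u$ is a gradient. Also, $\dv:\cD\to C^\infty(\Ob)$ is an isomorphism.

We will use the fast time $s=t/\eps$, and a dot denotes $\p_s$. Fix $L>0$. For a family $w=w^\eps$ of smooth functions on $[0,L]\times\Ob$, we write $w\in\cO(\eps^\lambda)$ if
\[
\sup_{0\leq s\leq L}\norm{\p_s^l(\eps\p_x)^\beta w}_{L^2(\Om)}\leq C_{l,\beta}\,\eps^\lambda\qquad\text{for all }l,\beta\text{ and all small }\eps.
\]
A spatial derivative lowers $\lambda$ by one. The scaled Sobolev inequality gives
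\[
\cO(\eps^\lambda)\cdot\cO(\eps^\mu)\subset\cO(\eps^{\lambda+\mu-3/2}).
\]
Writing $C^\infty$ for smooth functions independent of $\eps$, we define
\[
\cM=C^\infty+\cO(\eps^{3/2}),\qquad \cE=\eps^2C^\infty+\cO(\eps^{5/2}).
\]
Then $\cM$ is an algebra, $\cO(\eps^{3/2})$ is an ideal in it, and
\begin{equation}\label{rules}
\cM\cdot\cE\subset\cE\subset\cO(\eps^2),\qquad \nabla\cE\subset\cO(\eps^{3/2}),\qquad \eps^2\nabla\cM\subset\cE.
\end{equation}

\begin{lem}\label{lem:linear}
Let $\xi,\pi,g$ be families of smooth functions that vanish to infinite order at $s=0$ and satisfy
\[
\rho\ddot\xi-\eps^2\cL\xi+\nabla\pi=g,\qquad \dv\xi=0.
\]
\begin{enumerate}
\item[(a)] Suppose that $g\in\cO(\eps^\lambda)$ and $\xi|_{\p\Om}=\eps^{\lambda-1/2}h$, where $h$ is tangential and independent of $\eps$. Then $\xi,\nabla\pi\in\cO(\eps^\lambda)$.
\item[(b)] Suppose that $g\in\cE$ and $\xi|_{\p\Om}=0$. Then $\xi,\nabla\pi\in\cE$.
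\end{enumerate}
\end{lem}

\begin{proof}
(a) Extend $h$ to $\Ob$ by a fixed linear extension operator. Let $d$ be the distance to $\p\Om$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The field
\[
h^\eps=\curl\big(\chi(d/\eps)\,d\;h\times\nabla d\big)
\]
is divergence free and equals $h$ on $\p\Om$. It is supported in a layer of width $O(\eps)$, and it belongs to $\cO(\eps^{1/2})$. After subtracting $\eps^{\lambda-1/2}h^\eps$ from $\xi$, we may assume that $h=0$.

By \eqref{garding}, for large $K$ the energy
\[
e(s)=\int_\Om\big(\rho|\dot\xi|^2+\eps^2\A^0[\nabla\xi,\nabla\xi]+K|\xi|^2\big)\,dx
\]
controls $\norm{\dot\xi}_{L^2}^2+\norm{\eps\nabla\xi}_{L^2}^2+\norm{\xi}_{L^2}^2$. Testing the equation with $\dot\xi$ gives $\dot e\leq Ce+\norm{g}_{L^2}^2$, with $C$ independent of $\eps$. The same holds for each $\p_s^l\xi$. This proves the bounds on $\xi$ with $|\beta|\leq1$. By \eqref{stokes},
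\[
\eps^{m+2}\norm{\xi}_{H^{m+2}}+\eps^m\norm{\nabla\pi}_{H^m}\leq C_m\eps^m\big(\norm{g-\rho\ddot\xi}_{H^m}+\norm{\xi}_{L^2}\big),
\]
and likewise for the $s$-derivatives. Induction on $m$ gives the remaining bounds.

(b) Write $g\in\eps^2g_0+\cO(\eps^{5/2})$. The function $g_0=\lim\eps^{-2}g$ vanishes to infinite order at $s=0$. Solve $\ddot X=\PP(\gamma g_0)$ in $\cX$ with zero initial data. Then $g_0-\rho\ddot X=\nabla\pi_0$ for some $\pi_0$. Apply (a) with $\lambda=5/2$ to $(\xi-\eps^2X,\,\pi-\eps^2\pi_0)$.
\end{proof}

\section{Uniqueness up to the gauge invariance}\label{sec:main}

In this section the two bodies satisfy \eqref{normal} and the hypothesis of Theorem \ref{thm:main}. We always linearize in $\eta$ with $\eps$ fixed, and only afterwards let $\eps\to0$. Thus only small displacements are used.

In the fast time we rename $\eps^2p$ as $p$. With $F=\nabla y$, the equations become
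\begin{equation}\label{fast}
\rho F^T\ddot y+\nabla p=\eps^2F^T\mathcal G(y),\qquad \det F=1,
\end{equation}
and the stress is given by $\eps^2\mathsf S=\eps^2\p_FW(x,F)-p\cof F$.

\subsection{The first linearization}

\begin{prop}\label{prop:rho}
We have $\rho_1=\rho_2$.
\end{prop}

\begin{proof}
Let $g\in C^\infty(\p\Om)$ have mean zero. Let $\phi_j$ solve $\dv(\gamma_j\nabla\phi_j)=0$ with $\gamma_j\p_\nu\phi_j=g$. Fix a nonzero $\kappa\in C_c^\infty(0,1)$ and take $L=1$. Let $\Psi$ be the formal flow of the divergence free field $\gamma_1\nabla\phi_1$ at time $\eta\kappa(s)$. The first linearizations $(u_j,\pi_j)$ satisfy
\[
\rho_j\ddot u_j-\eps^2\cL_ju_j+\nabla\pi_j=0,\qquad \dv u_j=0,\qquad u_j|_{\p\Om}=\kappa\gamma_1\nabla\phi_1.
\]
Lemma \ref{lem:linear}(a) with $\lambda=1/2$ applies to $(u_j-\kappa\gamma_j\nabla\phi_j,\ \pi_j+\ddot\kappa\phi_j)$. Hence $\eps^2u_j\to0$ in $H^2(\Om)$, and $\pi_j\to-\ddot\kappa\phi_j$ in $H^1(\Om)$ modulo constants.

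The coefficient of $\eta$ in $\eps^2\mathsf S_j\nu$ is $\eps^2(\A_j^0\nabla u_j)\nu-\pi_j\nu$. It therefore tends to $\ddot\kappa\phi_j\nu$ in $L^2(\p\Om)$, modulo constant multiples of $\nu$. By \eqref{data}, $\phi_1-\phi_2$ is constant on $\p\Om$.

Thus the conductivities $\gamma_1$ and $\gamma_2$ have the same DN map. In three dimensions, this map determines a smooth positive conductivity \cite{SU87}.
\end{proof}

From now on $\rho$, $\gamma$ and the spaces $\cH,\cX,\cD$ are common to the two bodies.

\subsection{Fast motions}

Let $y=x+O(\eta)$ be a series, and let $w$ be the component of $y-x$ in $\cH\oplus\cX$. We have $\det(I+\nabla u)=1+\dv u+O(|\nabla u|^2)$. So the condition $\det\nabla y=1$ determines the component in $\cD$ from $w$, order by order. The series with $\det\nabla y=1$ are therefore exactly those of the form
\begin{equation}\label{chart}
y=Y(w)=x+w+\sum_{n\geq2}\Theta_n(w),
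\end{equation}
where $\Theta_n:\cH\oplus\cX\to\cD$ is a continuous homogeneous polynomial of degree $n$.

A \emph{path} is a smooth map $a$ from $[0,\infty)$ to a finite dimensional subspace of $\cH$ that vanishes near $s=0$. Given a path, we solve the Euler equations
\begin{equation}\label{euler}
\rho H^T\ddot\Psi+\nabla P=0,\qquad H=\nabla\Psi,\qquad \det H=1,
\end{equation}
by a series
\[
\Psi=Y(w),\qquad w=\eta a+\sum_{n\geq2}\eta^nX_n,\qquad X_n(s)\in\cX.
\]
The equation to be solved is $\PP(H^T\ddot\Psi)=0$. It holds at order one. At order $n\geq2$ it expresses $\ddot X_n$ through lower order coefficients, and we take the solution that vanishes near $s=0$. We take $P$ with mean zero. For $X=X_2$ we get
\begin{equation}\label{X}
\ddot X=B(a,\ddot a),\qquad\text{where}\quad B(a,a')=-\PP\big((\nabla a)^Ta'\big).
\end{equation}

Let $\alpha$ be a second path, with compact support. We solve the linearization of \eqref{euler} at $\Psi$ by a series
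\[
z=DY(w)\Big[\alpha+\sum_{n\geq1}\eta^nZ_n\Big],\qquad Z_n(s)\in\cX.
\]
Now the equation is $\PP(H^T\ddot z+(\nabla z)^T\ddot\Psi)=0$. We solve it recursively in the same way, but we take the $Z_n$ that vanish to the right of the support of $\alpha$. For $Z=Z_1$ we get
\begin{equation}\label{Z}
\ddot Z=B(\alpha,\ddot a)+B(a,\ddot\alpha).
\end{equation}

For any $(y,p)$ we have $F^T(\rho\ddot y+\dv(p\cof F))=\rho F^T\ddot y+(\det F)\nabla p$. Linearizing this identity at $(\Psi,P)$ shows that, for some series $q$,
\begin{equation}\label{jacobi}
\rho\ddot z+\dv\big(q\cof H+P\cof'(H)\nabla z\big)=0,\qquad \cof H:\nabla z=0.
\end{equation}
Here $\cof'(H)$ is the Hessian of the determinant at $H$, so it is symmetric. The series $\Psi$ and $z$ are the same for both bodies.

\begin{lem}\label{lem:limit}
Fix $L>0$ and let $\eps L<T$. For either body, let $(y,p)$ be the series that solves \eqref{fast} with $y=\Psi$ on $\p\Om$. Then every coefficient of $r=y-\Psi$ belongs to $\cE$. After a function of $s$ is added to $p$, every coefficient of $p-P$ is $O(\eps^2)$ in $L^2(\Om)$, uniformly in $s$.
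\end{lem}

\begin{proof}
We first write the equations so that $r$ loses no derivative. Piola's identity turns $\det F-\det H=0$ into
\begin{equation}\label{r1}
\dv\int_0^1\cof(H+\vartheta\nabla r)^Tr\,d\vartheta=0.
\end{equation}
Next subtract \eqref{euler} from \eqref{fast}, and put $\pi=p-P+\rho\ddot\Psi\cdot r$. This gives
\begin{equation}\label{r2}
\rho F^T\ddot r-\big(\nabla(\rho\ddot\Psi)\big)^Tr+\nabla\pi=\eps^2F^T\mathcal G(y).
\end{equation}

We prove by induction that $r_n,\nabla\pi_n\in\cE$. Both vanish for $n=0$. If the claim holds below order $n$, then the coefficients of $F$ below order $n$ belong to $\cM$.

The coefficient of $\eta^n$ in \eqref{r1} is $\dv(r_n-G)=0$. Here $G$ is a finite sum of terms $r_l$, $l<n$, multiplied by elements of $\cM$. Hence $G\in\cE$ and $G|_{\p\Om}=0$.

Recall that $\ddot\Psi$ and $\mathcal G(y)$ have no term of order zero. The coefficient of $\eta^n$ in \eqref{r2} is therefore
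\[
\rho\ddot r_n-\eps^2\cL r_n+\nabla\pi_n=g,
\]
where $g$ is a finite sum of elements of $\cM\cdot\cE$ and of $\cM\cdot\eps^2\nabla\cM$. By \eqref{rules}, both $g$ and $\rho\ddot G-\eps^2\cL G$ belong to $\cE$. Lemma \ref{lem:linear}(b), applied to $\xi=r_n-G$, completes the induction.

Finally, normalize $\pi$ to have mean zero. Poincar\'e's inequality gives the bound on $p-P$.
\end{proof}

We can now pass to the limit in the data. Define the potential energies and their difference by
\[
\cV_j(y)=\int_\Om\big(W_j(x,\nabla y)-b_j\cdot y\big)\,dx,\qquad \cV=\cV_1-\cV_2.
\]

\begin{prop}[Integral identity]\label{prop:identity}
For all $\Psi$ and $z$ as above,
\begin{equation}\label{identity}
\int_0^\infty D\cV(\Psi(s))[z(s)]\,ds=0.
\end{equation}
\end{prop}

\begin{proof}
Choose $L$ to the right of the support of $\alpha$, and let $\iint$ denote the integral over $(0,L)\times\Om$. Testing the equation of the $j$th body with $z$ gives
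\begin{equation}\label{test}
\eps^2\int_0^L\!\!\int_{\p\Om}\mathsf S_j\nu\cdot z=\iint\big(\rho\ddot y\cdot z-p\cof F:\nabla z\big)+\eps^2\int_0^LD\cV_j(y)[z]\,ds.
\end{equation}
By Lemma \ref{lem:limit}, $\nabla r\in\cO(\eps^{3/2})$. Hence $D\cV_j(y)[z]=D\cV_j(\Psi)[z]+O(\eps^{3/2})$. Also, any term that is quadratic or cubic in $\nabla r$ is $O(\eps^3)$ in $L^1$.

Insert $\cof F=\cof H+\cof'(H)\nabla r+\cof\nabla r$ in the first integral on the right of \eqref{test}. Since $\cof H:\nabla z=0$ and $p-P=O(\eps^2)$ in $L^2$, this integral equals
\[
\iint\rho\ddot\Psi\cdot z+\iint\big(\rho\ddot r\cdot z-P(\cof'(H)\nabla r):\nabla z\big)+O(\eps^3).
\]
We integrate the middle term by parts. There are no boundary terms, because $r$ vanishes on $\p\Om$, $r$ and $\dot r$ vanish at $s=0$, and $z$ vanishes near $s=L$. By \eqref{jacobi} the middle term equals $\iint q\cof H:\nabla r$. This is $O(\eps^3)$, because $\det F=\det H$ means that
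\[
\cof H:\nabla r=-H:\cof\nabla r-\det\nabla r.
\]
We have shown that
\[
\int_0^L\!\!\int_{\p\Om}\mathsf S_j\nu\cdot z=\eps^{-2}\iint\rho\ddot\Psi\cdot z+\int_0^LD\cV_j(\Psi)[z]\,ds+O(\eps).
\]
The left side does not depend on $j$. This follows from \eqref{data}, since $\int_{\p\Om}(\cof H)\nu\cdot z=\int_\Om\cof H:\nabla z=0$. Subtract the identities for $j=1,2$ and let $\eps\to0$.
\end{proof}

\subsection{The second linearization of the Euler flow}

The next two lemmas show that the displacement $X$ in \eqref{X} can be given a dense set of values.

\begin{lem}\label{lem:dense}
The fields $B(a,a')-B(a',a)$, with $a,a'\in\cH$, span a dense subspace of $\cX$ in the topology of $C^\infty(\Ob)$.
\end{lem}

\begin{proof}
Let $a=\gamma\nabla\phi$ and $a'=\gamma\nabla\psi$. Since both fields are divergence free,
\begin{equation}\label{bracket}
(\nabla a)^Ta'-(\nabla a')^Ta=\gamma^2\big(\nabla^2\phi\,\nabla\psi-\nabla^2\psi\,\nabla\phi\big)=\gamma\curl\big(\gamma\curl(\phi\nabla\psi)\big).
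\end{equation}
Let $\mu$ be a continuous functional on $\cX$ that annihilates the span. By the Hahn--Banach theorem it suffices to show that $\mu=0$.

Extend $\gamma$ to a smooth positive function on $\R^3$ that is constant outside a ball. Define a vector valued distribution $M$, supported in $\Ob$, by
\[
\langle M,u\rangle=\mu\big(\PP(\gamma u|_{\Ob})\big).
\]
It annihilates gradients, so $\dv M=0$. Put $J=\curl(\gamma\curl M)$. By \eqref{bracket},
\begin{equation}\label{J}
\langle J,\phi\nabla\psi\rangle=0
\end{equation}
for all complex solutions $\phi,\psi$ of the conductivity equation in $\R^3$.

We use the complex geometrical optics solutions of \cite{SU87}. For $\zeta\in\mathbb C^3$ with $\zeta\cdot\zeta=0$ and $|\zeta|$ large, there is a solution $\gamma^{-1/2}e^{\zeta\cdot x}(1+R_\zeta)$. As $|\zeta|\to\infty$, the remainder $R_\zeta$ tends to zero locally uniformly with all derivatives.

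Let $k\in\R^3$, and let $e_1,e_2$ be orthonormal and orthogonal to $k$. For $\phi$ and $\psi$ respectively, take
\[
\zeta=\tfrac i2k\mp\Big(\sqrt{\tau^2+|k|^2/4}\;e_1+i\tau e_2\Big).
\]
Divide \eqref{J} by $\tau$ and let $\tau\to\infty$. This gives $\langle\gamma^{-1}J,e^{ik\cdot x}(e_1+ie_2)\rangle=0$. The same holds with $-e_2$ in place of $e_2$. So the Fourier transform of $\gamma^{-1}J$ is parallel to $k$, that is, $\curl(\gamma^{-1}J)=0$.

Now suppose that a compactly supported distribution $U$ satisfies $\curl U=0$ and $\dv(cU)=0$, where $c$ is smooth and positive. Then $U=\nabla\chi$, with $\chi$ compactly supported and $\dv(c\nabla\chi)=0$. So $\chi$ is smooth, and integration by parts gives $U=0$.

We apply this to $U=\gamma^{-1}J$ with $c=\gamma$, then to $U=\gamma\curl M$ with $c=\gamma^{-1}$, and finally to $U=M$ with $c=1$. We obtain $M=0$, and hence $\mu=0$.
\end{proof}

If $\rho$ is not constant, a real path may leave the fluid in motion. To bring it to rest we use complex valued paths, extending $B$ bilinearly. Let $\mathcal S$ be the complex span of all the fields $B(a,a')$.

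\begin{lem}\label{lem:steer}
Let $a_*\in\cH$ and $X_*\in\mathcal S$. There is a complex path $a$ for which the solution of \eqref{X} satisfies $(a(s),X(s))=(a_*,X_*)$ for all large $s$.
\end{lem}

\begin{proof}
If $a$ is constant for large $s$, then $X=X^0+sX^1$ for large $s$, where
\[
(X^0,X^1)=\Big(-\int sB(a,\ddot a)\,ds,\ \int B(a,\ddot a)\,ds\Big).
\]
We say that $a$ \emph{produces} this pair. For paths with disjoint supports the pairs add. Multiplying $a$ by $c\in\mathbb C$ multiplies the pair by $c^2$.

Let $\mathcal R$ be the set of pairs that, for every open interval in $(0,\infty)$, are produced by some path with compact support in that interval. By the two properties above, $\mathcal R$ is a complex vector space. Let $\mathcal S_0\subset\mathcal S$ be the complex span of the fields $B(v,v)$, $v\in\cH$.

A compactly supported path $\kappa(s)v$ produces
\[
\Big(\int s\dot\kappa^2\,ds,\ -\int\dot\kappa^2\,ds\Big)B(v,v).
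\]
Two nonzero real functions $\kappa$ supported in disjoint intervals give linearly independent coefficient vectors. Hence $\mathcal S_0\times\mathcal S_0\subset\mathcal R$.

Modulo $\mathcal S_0$ the form $B$ is antisymmetric. For a compactly supported path $a=\kappa_1v_1+\kappa_2v_2$ we therefore have
\[
B(a,\ddot a)\equiv\p_s(\kappa_1\dot\kappa_2-\kappa_2\dot\kappa_1)\,B(v_1,v_2)\pmod{\mathcal S_0}.
\]
Modulo $\mathcal S_0\times\mathcal S_0$, this path produces $(cB(v_1,v_2),0)$, where $c=\int(\kappa_1\dot\kappa_2-\kappa_2\dot\kappa_1)\,ds$. We can arrange $c=1$ in one half of any given interval, and cancel the error in the other half. Hence $\mathcal S\times\mathcal S_0\subset\mathcal R$.

Finally, take $\kappa$ with $\kappa=0$ on $[0,1]$ and $\kappa=1$ on $[2,\infty)$. The path $\kappa a_*$ produces a pair in $\mathcal S_0\times\mathcal S_0$. Add a path supported in $(0,1)$ so that the total pair is $(X_*,0)$.
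\end{proof}

\subsection{Determination of the potential energy}

\begin{prop}\label{prop:energy}
Let $y_\lambda:\Ob\to\R^3$ be a smooth family, defined for $\lambda$ near $0$ in $\R^N$. Suppose that $y_0(x)=x$ and $\det\nabla y_\lambda=1$. Then all derivatives of positive order of $\lambda\mapsto\cV(y_\lambda)$ vanish at $\lambda=0$.
\end{prop}

\begin{proof}
The Taylor series of $y_\lambda$ has the form \eqref{chart}. So it suffices to show that the formal series $\cV(Y(w))$ is constant. For $a\in\cH$ and $X\in\cX$ write
\[
\cV\big(Y(\eta a+\eta^2X)\big)=\sum_{m\geq0}\eta^m\Pi_m(a,X).
\]
Each $\Pi_m$ is a continuous polynomial. It collects the terms of $\cV(Y(a+X))$ that have degree $i$ in $a$ and degree $l$ in $X$, with $i+2l=m$. We prove by induction that $\Pi_m=0$ for $m\geq1$.

Assume that $\Pi_l=0$ for $1\leq l<m$, and put $\Pi=\Pi_m$. The coefficient of $\eta^{m-1}$ in \eqref{identity} is
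\begin{equation}\label{star}
\int_0^\infty\big(\p_a\Pi(a,X)[\alpha]+\p_X\Pi(a,X)[Z]\big)\,ds=0,
\end{equation}
where $X$ and $Z$ solve \eqref{X} and \eqref{Z}. The left side is a polynomial in the path $a$. Hence \eqref{star} also holds for complex paths.

Take $a$ from Lemma \ref{lem:steer}. Take $\alpha=\kappa(s)v$, where $v\in\cH$, $\int\kappa\,ds=1$, and $\kappa$ has compact support in a half-line on which $(a,X)=(a_*,X_*)$. By \eqref{Z} we have $Z=\kappa B(a_*,v)$. So \eqref{star} says that $\mathcal A_v\Pi(a_*,X_*)=0$, where
\[
\mathcal A_v\Pi(a,X)=\p_a\Pi(a,X)[v]+\p_X\Pi(a,X)[B(a,v)].
\]
By Lemma \ref{lem:dense} and continuity, $\mathcal A_v\Pi=0$ on all of $\cH\times\cX$. Consequently
\[
0=(\mathcal A_v\mathcal A_{v'}-\mathcal A_{v'}\mathcal A_v)\Pi=\p_X\Pi\,[B(v,v')-B(v',v)].
\]
A second application of Lemma \ref{lem:dense} gives $\p_X\Pi=0$. Then $\mathcal A_v\Pi=0$ gives $\p_a\Pi=0$. Since $\Pi(0,0)=0$, we conclude that $\Pi=0$.
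\end{proof}

It remains to separate the body force from the stored energy. This is where frame indifference is used.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the normalization \eqref{normal}, the map $\Phi$ is the identity. Proposition \ref{prop:rho} gives $\rho_1=\rho_2$. For a smooth divergence free field $w$ on $\R^3$, let $\varphi^w_\lambda$ be its flow, restricted to $\Ob$ and to small $\lambda$.

\smallskip
\emph{Step 1. The body force.} Let $K$ be a skew-symmetric matrix and let $w$ have compact support. Apply Proposition \ref{prop:energy} to $e^{\lambda_1K}\varphi^w_{\lambda_2}$. By \eqref{frame}, the stored energies do not depend on $\lambda_1$. The mixed second derivative therefore gives
\[
\int_{\R^3}b\cdot Kw\,dx=0,\qquad\text{where }b=(b_1-b_2)1_\Om.
\]
Thus $\curl(v\times b)=0$ in $\R^3$ for every constant vector $v$. On the Fourier side this reads
\[
(k\cdot\hat b(k))\,v-(k\cdot v)\,\hat b(k)=0.
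\]
Taking $v\perp k$ gives $k\cdot\hat b(k)=0$. Taking $v=k$ then gives $\hat b(k)=0$. Hence $b_1=b_2$.

\smallskip
\emph{Step 2. The prestress and the moduli.} Expand $W_1-W_2$ on $SL(3)$ as in \eqref{taylor}. Let $Q_n(x,E)$ be the term of degree $n$, and write $Q_1=\sigma(x):E$ with $\sigma$ symmetric and traceless. Put $G=\nabla w$ and $e=\frac12(G+G^T)$. The logarithmic strain of $\varphi_\lambda^w$ is
\[
E=\lambda e+\lambda^2\Big(\tfrac14(G^TG-GG^T)+\tfrac12(w\cdot\nabla)e\Big)+O(\lambda^3).
\]
Let $w$ be supported in $\Om$. Proposition \ref{prop:energy}, Step 1 and an integration by parts give
\begin{equation}\label{second}
\int_\Om\Big(Q_2(x,e)+\tfrac14\sigma:(G^TG-GG^T)-\tfrac12\big((w\cdot\nabla)\sigma\big):e\Big)\,dx=0.
\end{equation}
Let $\theta,k$ be orthonormal and let $\chi\in C_c^\infty(\Om)$. Choose
\begin{equation}\label{osc}
w=\tau^{-2}\curl\big(\chi(x)\cos(\tau k\cdot x)\,k\times\theta\big).
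\end{equation}
Then $w=O(\tau^{-1})$ and $G=\chi\cos(\tau k\cdot x)\,\theta\otimes k+O(\tau^{-1})$. Let $\tau\to\infty$ in \eqref{second} and then vary $\chi$. With $\theta\odot k=\frac12(\theta\otimes k+k\otimes\theta)$, we obtain
\[
Q_2(x,\theta\odot k)+\tfrac14\big(k\cdot\sigma k-\theta\cdot\sigma\theta\big)=0.
\]
The first term is symmetric in $\theta$ and $k$, and the second is antisymmetric. So both vanish. All eigenvalues of $\sigma$ are then equal, and therefore $\sigma=0$.

Next, a quadratic form on the symmetric traceless matrices that vanishes on all such $\theta\odot k$ is zero. Indeed, any given matrix is diagonal in some orthonormal basis. The traceless diagonal matrices in this basis form a plane. This plane contains $\operatorname{diag}(1,-1,0)$, $\operatorname{diag}(0,1,-1)$ and $\operatorname{diag}(1,0,-1)$, and each of them has the form $2\theta\odot k$. A quadratic form on a plane that vanishes on three distinct lines is zero. Hence $Q_2=0$.

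\smallskip
\emph{Step 3. Higher order moduli.} Let $n\geq3$ and assume that $Q_1=\dots=Q_{n-1}=0$. Proposition \ref{prop:energy} gives $\int_\Om Q_n(x,e)\,dx=0$ for every divergence free field.

Apply this to $E_0x+\lambda w$, where $E_0$ is a constant symmetric traceless matrix and $w$ is given by \eqref{osc}. Take the coefficient of $\lambda^2$ and let $\tau\to\infty$. As in Step 2, the Hessian $\p_E^2Q_n(x,E_0)$ vanishes on all $\theta\odot k$, so it is zero. Since $E_0$ is arbitrary and $Q_n$ is homogeneous of degree $n$, we get $Q_n=0$.

Thus all derivatives of positive order of $(W_1-W_2)(x,\cdot)|_{SL(3)}$ vanish at $I$, for $x\in\Om$ and by continuity for $x\in\Ob$. Undoing the relabelings by $y_1^0$ and $y_2^0$ gives the theorem.
\end{proof}

\begin{rmk}
Steps 1 and 2 use only $\Pi_1,\dots,\Pi_4$, and hence only the terms of \eqref{identity} up to order $\eta^3$. So $\rho$, $b$, $\sigma$ and $\mathbf C$ are determined by the equilibrium traction and the first three linearizations of the DN map.
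\end{rmk}

\section{Consequences of Theorem \ref{thm:main}}\label{sec:cases}

\subsection{Prestressed bodies}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
Here $\Phi$ is the identity, so only the last statement needs proof. With the homogeneous extension of $W$, the equilibrium stress is $\sigma_j-p_j^0I$. The equilibrium equation reads $\nabla p_j^0=\dv\sigma_j+b_j$. The right side does not depend on $j$, and $\Om$ is connected. Hence $p_1^0-p_2^0$ is constant.
\end{proof}

\subsection{Bodies with a natural state}

\begin{proof}[Proof of Corollary \ref{cor:break}]
The group $SL(3)$ is connected. So Theorem \ref{thm:main} and analyticity give \eqref{gauge} for all $F\in SL(3)$.

As a function of $F$, the left side of the last identity in \eqref{gauge} is minimal exactly on $SO(3)$. The right side is minimal exactly on $SO(3)\nabla\Phi(x)$. Hence $\nabla\Phi(x)\in SO(3)$ for every $x$.

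A smooth local isometry of a connected open subset of $\R^3$ is a rigid motion. Since $\Phi$ fixes $\p\Om$, it is the identity. Finally, $W_1(x,I)=W_2(x,I)=0$ gives $c=0$.
\end{proof}

The first paragraph of this proof does not use the natural state. It shows that, for energies analytic in $F$, the relations \eqref{gauge} describe the nonuniqueness exactly.

\begin{example}
A standard model of fibre reinforced rubber or soft tissue is
\[
W(x,F)=\frac{\mu(x)}2\big(|F|^2-3\big)+\sum_{i=1}^N\kappa_i(x)\big(|Fn_i(x)|^2-1\big)^2.
\]
Here $\mu>0$ and $\kappa_i\geq0$ are smooth, and the $n_i$ are smooth unit vector fields. On $SL(3)$ we have $|F|^2\geq3$, with equality exactly on $SO(3)$. Condition \eqref{ell} holds when $\nabla y^0$ is close to $SO(3)$. So Corollary \ref{cor:break} applies to such equilibria, whatever the number and the arrangement of the fibre families.
\end{example}

\appendix

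\section{Proof of Theorem \ref{thm:wp}}\label{app}

Local existence for the Dirichlet problem of incompressible elastodynamics goes back to Hrusa and Renardy \cite{HR88}. We also need smooth dependence on the boundary values, so we give a proof.

We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Ham82}. Let $\mathcal P$ be a smooth tame map from an open subset of a tame Fr\'echet space to another tame Fr\'echet space. Suppose that its derivative is invertible at every point, and that the inverses form a continuous tame family. Then $\mathcal P$ has a smooth local inverse near every point.

Consider first the linear problem
\begin{equation}\label{genlin}
\mathbb M\,\p_t^2\xi-\dv(\A\nabla\xi)+\mathcal K\xi+\nabla\pi=g,\qquad \dv\xi=0,\qquad \xi|_{\p\Om}=0.
\end{equation}
Here $\mathbb M$ and $\A$ are symmetric, and $\mathcal K$ is a first order operator in $(t,x)$. Let $\mathbf c$ denote all the coefficients, which we assume to be smooth on $[0,T]\times\Ob$.

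\begin{lem}\label{lem:tame}
Let $\mathbf c$ lie in a small $C^2$ neighborhood of $(\rho I,\A^0,0)$. For each $g\in\cC$, the problem \eqref{genlin} has a unique solution $(\xi,\pi)\in\cC$ with $\int_\Om\pi\,dx=0$. For every $m\geq1$,
\begin{equation}\label{tame}
\norm{\xi}_{H^{m+1}}+\norm{\pi}_{H^{m-1}}\leq C_m\big(\norm{g}_{C^m}+\norm{\mathbf c}_{C^{m+1}}\norm{g}_{C^0}\big),
\end{equation}
where the norms are taken over $[0,T]\times\Ob$.
\end{lem}

\begin{proof}
The tensors $\A(t)$ satisfy \eqref{ell} and \eqref{garding} uniformly. Galerkin's method in the divergence free subspace of $H^1_0$ gives a unique weak solution \cite[Chapter 3, \S8]{LM72}. Since $g$ vanishes to infinite order at $t=0$, the Galerkin equations can be differentiated any number of times in $t$, with zero initial data. So the solution is smooth in $t$. Elliptic regularity for each fixed $t$ then makes $\xi$ and $\pi$ smooth in $x$.

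For the estimate, put $N_m(t)=\sum_{l\leq m}\norm{\p_t^l\xi(t)}_{H^{m-l}(\Om)}$ and
\[
R_m=\norm{g}_{C^m}+\sum_{i=1}^m\norm{\mathbf c}_{C^{m+2-i}}\sup_tN_i(t).
\]
Apply $\p_t^m$ to \eqref{genlin}. The commutator is bounded in $L^2(\Om)$ by $C_m(N_{m+1}(t)+R_m)$. Testing with $\p_t^{m+1}\xi$ eliminates the pressure and gives
\[
e_m(t):=\norm{\p_t^{m+1}\xi(t)}_{L^2}+\norm{\p_t^m\xi(t)}_{H^1}\leq C_m\Big(\int_0^tN_{m+1}\,dt'+R_m\Big).
\]

By freezing the coefficients on small balls, we see that \eqref{stokes} holds uniformly for the tensors $\A(t)$, up to commutator terms. Apply it to $\p_t^l\xi$ in $H^{m+1-l}(\Om)$, successively for $l=m-1,\dots,0$. Here the commutator terms contain at most $m$ derivatives of $\xi$, and they are bounded by $C_mR_m$. We obtain
\[
N_{m+1}(t)+\sum_{l\leq m-1}\norm{\p_t^l\nabla\pi(t)}_{H^{m-1-l}}\leq C_m\big(e_m(t)+R_m\big).
\]
By Gronwall's inequality, the left side is at most $C_mR_m$.

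Iterating in $m$ bounds $R_m$ by a sum of products
\[
\norm{\mathbf c}_{C^{1+l_1}}\cdots\norm{\mathbf c}_{C^{1+l_n}}\norm{g}_{C^{l_0}},\qquad l_0+\dots+l_n=m.
\]
Since $\norm{\mathbf c}_{C^1}$ is bounded, the interpolation inequalities give \eqref{tame}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
For small $(u,p)\in\cC$ with $\int_\Om p\,dx=0$, put $y=x+u$ and
\[
\mathcal P(u,p)=\Big(\rho\,\p_t^2y-\dv\mathsf S-b,\ \ \det\nabla y-\frac1{|\Om|}\int_\Om\det\nabla y\,dx,\ \ u|_{\p\Om}\Big).
\]
The target space consists of the triples in $\cC$ whose second entry has spatial mean zero. By means of extension operators, both spaces are tame direct summands of spaces of smooth functions that vanish to infinite order on the boundary of a compact manifold. They are therefore tame \cite[Section II.1.3]{Ham82}. The map $\mathcal P$ is smooth and tame, and $\mathcal P(0,0)=0$.

Let $K=\cof\nabla y$ and $\A'=\p_F^2(W-p\det)(x,\nabla y)$. The equation $D\mathcal P(u,p)(w,\pi)=(g_1,g_2,h)$ reads
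\[
\rho\,\p_t^2w-\dv(\A'\nabla w)+K\nabla\pi=g_1,\qquad \dv(K^Tw)=g_2+c(t),\qquad w|_{\p\Om}=h.
\]
The divergence theorem fixes $c(t)$. Put $w=K^{-T}\xi$ and multiply the first equation by $K^{-1}$. This gives the operator in \eqref{genlin}, with symmetric principal coefficients that are close to $(\rho I,\A^0)$.

The divergence and the boundary value of $\xi$ are now prescribed. We remove them by subtracting a solution of the ordinary stationary Stokes problem, which is a fixed tame linear operation. Lemma \ref{lem:tame} then shows that $D\mathcal P(u,p)$ is invertible with tame bounds. Applied to differences, \eqref{tame} also shows that the inverses depend continuously on $(u,p)$.

The Nash--Moser theorem gives the smooth map $f\mapsto\mathcal P^{-1}(0,0,f)$ and local uniqueness. For this solution $\det\nabla y$ depends only on $t$. If $f$ is admissible, then $\int_\Om\det\nabla y\,dx=|\Om|$, and so $\det\nabla y=1$.
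\end{proof}

\end{document}
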